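\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\K}{\mathbb K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Submersions from pseudo-hyperbolic spaces]
{Semi-Riemannian submersions from pseudo-hyperbolic spaces by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the B\u adi\c toiu--Ianu\c s classification of
semi-Riemannian submersions with connected totally geodesic fibres, whose
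total space is pseudo-hyperbolic and whose base is Riemannian. It uses
horizontal geodesics and linear algebra, and needs no curvature computation,
algebraic topology or representation theory. The classification for complex
pseudo-hyperbolic spaces follows from the same normal form.
\end{abstract}
\maketitle

\section*{Introduction}

Riemannian submersions go back to O'Neill \cite{one} and Gray \cite{gra}.
Standard references are \cite{bes} and, for indefinite metrics, \cite{onei}.
By work of Escobales \cite{esc} and Ranjan \cite{ran}, a Riemannian
submersion from a round sphere with connected totally geodesic fibres is a
Hopf fibration. Magid \cite{mag} proved the corresponding statement for
anti-de Sitter spaces and Riemannian bases. B\u adi\c toiu and Ianu\c s
\cite{bi} extended it to pseudo-hyperbolic spaces of every index, where the
possibilities are
$$H^{2k+1}_1\to\C H^k,\qquad H^{4k+3}_3\to\HH H^k,\qquad
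H^{15}_7\to H^8(-4).$$

The proof in \cite{bi} first determines the base. This takes O'Neill's
curvature equations, the homotopy sequence of a fibration, Adams' theorem on
parallelizable spheres and the classification of symmetric spaces of rank
one. Uniqueness is then deduced from the classification of Clifford modules
and an extension theorem of Escobales. The Cayley hyperbolic plane is excluded
separately, and index one is quoted from \cite{mag}. B\u adi\c toiu later
allowed indefinite bases \cite{b04,b12}. These papers also work through the
curvature equations, and \cite{b12} uses the classification of special
Osserman manifolds as well as the result of \cite{bi}.

Here we determine the fibres directly. Horizontal geodesics show that all of
them are graphs over a single one, and that the maps being graphed form the
open unit ball of a vector space $W$ of linear conformal maps. Since the
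reference fibre is arbitrary, $X^*Y$ is conformal for all $X,Y\in W$. A
dimension count then gives coordinates in which the fibres have the equations
$q_1=a_1p,\dots,q_k=a_kp$ over a normed algebra, associative if $k\ge2$. All
indices are treated at once. From the theory of submersions we need only
that horizontal geodesics project to geodesics. We also need Hurwitz's list of
normed algebras, and we include its classical proof.

Several of the ideas have precedents in positive curvature. Wong \cite{won}
and Wolf \cite{wo1,wo2} studied families of mutually isoclinic subspaces of a
Euclidean space, that is, subspaces which project conformally to one another,
by writing them as graphs of solutions of the Hurwitz matrix equations. Gluck,
Warner and Ziller \cite{gwz} gave an elementary treatment of fibrations of
spheres by parallel great spheres. Linearity of basic fields along a great
sphere fibre occurs in Ranjan \cite{ran2}, with a different proof. Our
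condition on $X^*Y$ is a relative of the $J^2$-condition of \cite{cdkr,kr},
which is known to lead to the same list of algebras, and the splitting in
Proposition \ref{p:algebra} is a counterpart of the special bases of
\cite{b04,b12}. The contribution of this note is the short route through
Propositions \ref{p:graphs}--\ref{p:algebra}. The two classification theorems
are those of \cite{bi}.

In \S1 we fix notation and recall the examples. In \S2 we prove the main
theorem and then deduce its complex version.

\section{Preliminaries and examples}

\begin{defn}
A surjective submersion $\pi:M\to B$ between connected semi-Riemannian
manifolds is a {\it semi-Riemannian submersion} if its fibres are
nondegenerate and $\pi_*$ is an isometry on each normal space to a fibre.
Vectors tangent to the fibres are {\it vertical}, and normal ones are
{\it horizontal}.
\end{defn}

As is customary (see \cite{bi,b04}), the fibres are connected, and neither
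the fibres nor the base have dimension zero.

Let $X,Y$ be the horizontal lifts of vector fields $X',Y'$ on $B$. In any
signature, the Koszul formula gives O'Neill's relation between the
Levi-Civita connections (see \cite{one} and \cite[Chapter 7]{onei}):
\begin{equation}\label{e:oneill}
\nabla_XY=(\text{horizontal lift of }\nabla'_{X'}Y')
+\tfrac12(\text{vertical part of }[X,Y]).
\end{equation}
It has the following standard consequence.

\begin{lemma}\label{l:geod}
A geodesic $c$ of $M$ with horizontal initial velocity projects to a geodesic
of $B$.
\end{lemma}
\begin{proof}
By \eqref{e:oneill} with $X=Y$, local horizontal lifts of geodesics are
geodesics. So $c$ agrees with such a lift near any time at which $\dot c$ is
horizontal. The set of these times is therefore open, and it is also closed.
\end{proof}

\begin{defn}
Let $\R^{m+1}_{s+1}$ be $\R^{m+1}$ with a scalar product $\ip{\cdot}{\cdot}$
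of index $s+1$. The {\it pseudo-hyperbolic space} $H^m_s$ is the quadric
$\ip zz=-1$ with the induced metric. For $s=0$ we take one of its two sheets.
\end{defn}

At $z\in H^m_s$ the ambient derivative is
$\partial_UV=\nabla_UV+\ip UVz$. In particular, the geodesic through $z$ with
spacelike unit velocity $x$ is $(\cosh t)z+(\sinh t)x$.

\begin{lemma}\label{l:span}
Let $F\subset H^m_s$ be a connected, nondegenerate, totally geodesic
submanifold. Then $P=\R p\oplus T_pF$ is a nondegenerate subspace which does
not depend on $p\in F$. The normal space of $F$ in $H^m_s$ is $P^\perp$ at
every point. Moreover $F$ is open in $H^m_s\cap P$, so the cone $\R_{>0}F$ is
open in $P$.
\end{lemma}
\begin{proof}
For $U,V$ tangent to $F$, both $\partial_Up=U$ and $\partial_UV$ lie in
$\R p\oplus T_pF$. This family of subspaces is thus parallel along $F$, hence
constant. The remaining assertions hold because $p\perp T_pF$,
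$T_pH^m_s=p^\perp$, and $H^m_s\cap P$ is a manifold of the same dimension
as $F$.
\end{proof}

\begin{defn}
Let $J$ be an orthogonal complex structure on $\R^{2m+2}_{2s+2}$. The
{\it complex pseudo-hyperbolic space} $\C H^m_s$ is the quotient of
$H^{2m+1}_{2s+1}$ by the circle $\{e^{tJ}\}$. Its metric makes the projection
$\theta$ a semi-Riemannian submersion, and its complex structure is induced by
$J$ on the horizontal spaces.
\end{defn}

\begin{defn}
A {\it normed algebra} is a nonzero finite-dimensional Euclidean space with a
bilinear product which has a unit $1$ and satisfies $|xy|=|x||y|$. We write
$(\cdot,\cdot)$ for the inner product and put $\bar x=2(x,1)1-x$. The
{\it double} of a normed algebra $S$ is the orthogonal sum $S\oplus Su$ of two
copies of $S$, with the product
\begin{equation}\label{e:double}
(a+bu)(c+du)=(ac-\bar db)+(da+b\bar c)u.
\end{equation}
\end{defn}

The successive doubles of $\R$ are $\C$, $\HH$ and the octonions
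$\OO=\HH\oplus\HH u$. The last is not associative, since
\begin{equation}\label{e:nonassoc}
(ju)i=-(ji)u\ne-(ij)u=j(ui).
\end{equation}

We now recall the {\it canonical} semi-Riemannian submersions with connected
totally geodesic fibres, numbered as in \cite{bi} (see also \cite[\S3]{b12}).
For $\K=\C,\HH,\OO$, give $\K\oplus\K^k$ the quadratic form $-|p|^2+|q|^2$,
so that the quadric $|p|^2-|q|^2=1$ is a pseudo-hyperbolic space.

\begin{exmp}\label{x:c}
For $\K=\C$, the quotient by the unit scalars is the submersion
$H^{2k+1}_1\to\C H^k$ onto complex hyperbolic space.
\end{exmp}
\begin{exmp}\label{x:h}
For $\K=\HH$, the quotient by the unit scalars, acting on the right, is the
submersion $H^{4k+3}_3\to\HH H^k$ onto quaternionic hyperbolic space.
\end{exmp}
\begin{exmp}\label{x:o}
For $\K=\OO$ and $k=1$ there is the Hopf submersion
$$H^{15}_7=Spin(1,8)/Spin(7)\to Spin(1,8)/Spin(8)=H^8(-4)$$
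onto the real hyperbolic space of curvature $-4$.
\end{exmp}
\begin{exmp}\label{x:tw}
If $J$ is right multiplication by $i$ on $\HH\oplus\HH^k$, then Example
\ref{x:h} factors through $\theta$ and induces
$\C H^{2k+1}_1\to\HH H^k$.
\end{exmp}

\begin{defn}
Semi-Riemannian submersions $\pi:M\to B$ and $\pi':M'\to B'$ are
{\it equivalent} if $\pi'\circ f=\tilde f\circ\pi$ for some isometries
$f:M\to M'$ and $\tilde f:B\to B'$.
\end{defn}

For this it suffices that an isometry $f$ carry fibres onto fibres. Indeed,
the induced bijection $\tilde f$ and its inverse are smooth because
submersions have local sections, and $\tilde f$ is an isometry because $f_*$
preserves horizontal spaces.

We end the preliminaries with Hurwitz's theorem. The proof is the usual
doubling argument (see \cite[Chapter 6]{cs}).

\begin{theorem}[Hurwitz]\label{t:hur}
Every normed algebra $A$ is isometrically isomorphic to $\R$, $\C$, $\HH$
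or $\OO$.
\end{theorem}
\begin{proof}
Polarizing $|xy|^2=|x|^2|y|^2$ in both variables gives
\begin{equation}\label{e:polar}
(xy,zw)+(xw,zy)=2(x,z)(y,w).
\end{equation}
The cases $z=1$ and $w=1$ show that left and right multiplication by an
element are adjoint to left and right multiplication by its conjugate. Hence
\eqref{e:polar} yields $\bar x(yz)=-\bar y(xz)$ and $(zx)\bar y=-(zy)\bar x$
whenever $x\perp y$.

Let $S\ne A$ be a subalgebra containing $1$. For $v\perp S$ we have
$\bar v=-v$, so for $a\in S$ and $z\in A$,
$$v(az)=\bar a(vz),\qquad (zv)a=(z\bar a)v,\qquad va=\bar av.$$
Choose any unit vector $u\perp S$ and let $a,b,c,d\in S$. Then $Su\perp S$,
since $(au,b)=(u,\bar ab)=0$. Right multiplication by $u$ is a skew-adjoint
isometry, so $(bu)u=-b$. Taking $v=u$, $du$ and $bu$ above, we obtain
\begin{gather*}
(bu)c=(b\bar c)u,\qquad a(du)=(du)\bar a=(da)u,\\
(bu)(du)=\bar d((bu)u)=-\bar db.
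\end{gather*}
Thus $S\oplus Su$ is a subalgebra with the product \eqref{e:double}. Also,
\eqref{e:polar} with $x,y,z,w$ equal to $a,c,bu,du$ gives
$(ac,\bar db)=(da,b\bar c)$, that is, $(d(ac),b)=((da)c,b)$. So $S$ is
associative.

Starting from $\R1$ and doubling until $A$ is exhausted, we therefore stop at
$\OO$ at the latest.
\end{proof}

\section{Submersions with totally geodesic fibres}

Let $\pi:M=H^m_s\to B$ be a semi-Riemannian submersion with totally geodesic
fibres, where $B$ is Riemannian. For $b\in B$ let $P_b$ be the subspace which
Lemma \ref{l:span} attaches to the fibre $F_b$. The horizontal space at every
point of $F_b$ is $P_b^\perp$, so $P_b^\perp$ is positive definite.

We regard each positive or negative definite subspace as a Euclidean space,
with inner product $(\cdot,\cdot)=\pm\ip{\cdot}{\cdot}$. Norms and adjoints
refer to this inner product. A linear map $T$ of Euclidean spaces is called
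{\it conformal} if $|Tv|=|T||v|$ for all $v$ and some constant $|T|\ge0$. In
particular,
\begin{equation}\tag{$*$}\label{e:star}
\text{a conformal map which kills a nonzero vector is zero.}
\end{equation}

\begin{proposition}\label{p:graphs}
Fix any $b\in B$, and put $P=P_b$ and $Q=P^\perp$. Then $P$ is negative
definite. There is a vector space $W$ of conformal maps $P\to Q$, with
$\dim W=\dim Q$, such that the fibres of $\pi$ are exactly the intersections
of $M$ with the graphs
$$\Gamma_X=\{p+Xp\ |\ p\in P\},\qquad X\in W,\quad |X|<1.$$
\end{proposition}
\begin{proof}
The horizontal lift along $F_b$ of a vector in $T_bB$ is a map $X:F_b\to Q$.
These maps form a vector space $W$, and evaluation at any point of $F_b$ is an
isomorphism $W\to Q$.

Let $X$ be the lift of a unit vector $x$. By Lemma \ref{l:geod}, the geodesics
$$c_p(t)=(\cosh t)p+(\sinh t)X(p),\qquad p\in F_b,$$
all project to the geodesic $\gamma$ with $\dot\gamma(0)=x$. Therefore
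\begin{equation}\label{e:key}
p+(\tanh t)X(p)\in P_{\gamma(t)}\qquad\text{for all }p\in F_b,\ t\in\R.
\end{equation}
The subspace $P_{\gamma(t)}$ is spanned by $c_p(t)$ and the vertical space at
that point, so it depends continuously on $t$. For small $t>0$ it is thus the
graph of a linear map $P\to Q$. By \eqref{e:key}, $X$ is then the restriction
of a linear map. This map is unique because $F_b$ spans $P$, and we denote it
again by $X$.

The identity $\ip{Xp}{Xp}=-\ip pp$ holds on $F_b$, hence on the open cone
$\R_{>0}F_b$, hence on $P$. As $Q$ is positive definite and $P$ is
nondegenerate, $P$ is negative definite. The same identity shows that $X$ is
conformal with $|X|=1$. By scaling, all elements of $W$ are conformal.

Now $M\cap P$ is a sphere of positive dimension in which $F_b$ is open and
closed. So $F_b=M\cap P_b$, and this holds for every $b$. By \eqref{e:key} and
equality of dimensions, $P_{\gamma(t)}=\Gamma_{(\tanh t)X}$ for all $t$.
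Hence $M\cap\Gamma_Y$ is a fibre for every $Y\in W$ with $|Y|<1$.

These fibres cover $M$. Indeed, let $p+q\in M$ with $p\in P$, $q\in Q$. Then
$|q|<|p|$ and $p/|p|\in F_b$. So $q=Yp$ for some $Y\in W$, and
$|Y|=|q|/|p|<1$.
\end{proof}

The freedom in the choice of $b$ gives one more property of $W$.

\begin{proposition}\label{p:conf}
For all $X,Y\in W$, the map $X^*Y:P\to P$ is conformal.
\end{proposition}
\begin{proof}
We may assume $|X|,|Y|<1$. The bijection $P\to\Gamma_X$, $p\mapsto p+Xp$, is
conformal, because
$$\ip{p+Xp}{v+Xv}=-(1-|X|^2)(p,v)\qquad\text{for }p,v\in P.$$
Its inverse is the orthogonal projection. So the span of every fibre projects
conformally onto $P_b$. Since Proposition \ref{p:graphs} holds for every $b$,
the orthogonal projection $\Gamma_Y\to\Gamma_X$ is conformal too.

Write this projection as $p+Yp\mapsto p'+Xp'$. Then $p\mapsto p'$ is a
composition of three conformal maps. Taking scalar products with $v+Xv$ for
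all $v\in P$, we find
$$p-X^*Yp=(1-|X|^2)p'.$$
Hence $I-X^*Y$ is conformal. Finally,
$$|X^*Yp|^2=|p-X^*Yp|^2-|p|^2+2(Xp,Yp),$$
and $2(Xp,Yp)=(|X+Y|^2-|X|^2-|Y|^2)|p|^2$. So $|X^*Yp|^2$ is a constant
multiple of $|p|^2$.
\end{proof}

The rest is linear algebra. For a normed algebra $\K$, $a\in\K^k$ and
$p\in\K$, we write $ap=(a_1p,\dots,a_kp)$.

\begin{proposition}\label{p:algebra}
Let $P,Q$ be nonzero Euclidean spaces, and let $W$ be a vector space of
conformal maps $P\to Q$. Suppose that $\dim W=\dim Q$ and that $X^*Y$ is
conformal for all $X,Y\in W$. Then there are a normed algebra $\K$ and linear
isometries $P\cong\K$, $Q\cong\K^k$ under which
$$W=\{p\mapsto ap\ |\ a\in\K^k\}.$$
If $k\ge2$, then $\K$ is associative.
\end{proposition}
\begin{proof}
Fix a unit vector $e\in P$. By \eqref{e:star}, the map $W\to Q$,
$X\mapsto Xe$, is injective, hence bijective. Take a maximal family
$U_1,\dots,U_k\in W$ with $|U_i|=1$ and mutually orthogonal images. If a unit
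vector $Xe\in Q$ were orthogonal to all these images, each $U_i^*X$ would kill
$e$. It would then vanish by \eqref{e:star}, and $X$ could be added to the
family. Thus $Q=U_1P\oplus\dots\oplus U_kP$, which identifies $Q$
isometrically with $P^k$.

The $i$-th component of $X\in W$ is $U_i^*X$. These components form a vector
space $D_i=U_i^*W$ of conformal endomorphisms of $P$, which contains
$I=U_i^*U_i$. By \eqref{e:star}, evaluation at $e$ embeds $D_i$ in $P$. But
$W\subset D_1\times\dots\times D_k$ and $\dim W=k\dim P$. So
$$W=D_1\times\dots\times D_k,$$
and each evaluation $D_i\to P$ is bijective.

For $a\in P$ let $L_a\in D_1$ be the map with $L_ae=a$, and define $ap=L_ap$.
This product is bilinear. Since $L_ae=a$, $L_e=I$ and $|L_a|=|a|$, it makes
$P$ a normed algebra $\K$ with unit $e$. If $k=1$, we are done.

Suppose $k\ge2$, and let $i\ne j$ and $S,T\in D_j$. Choose $R\in D_i$ with
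$Re=S^*Te$. The maps $U_i+U_jS$ and $U_iR-U_jT$ belong to $W$, so
$$(U_i+U_jS)^*(U_iR-U_jT)=R-S^*T$$
is conformal. It kills $e$, and therefore $S^*T=R\in D_i$. The case $S=I$
shows that all the $D_i$ coincide, so $W$ has the stated form. The case $T=I$
shows that $D_1$ is closed under adjoints, and the general case then shows
that it is closed under composition. Thus $L_aL_c$ is the element of $D_1$
which sends $e$ to $ac$. That is, $L_aL_c=L_{ac}$, which is associativity.
\end{proof}

We can now prove the main theorem of \cite{bi}.

\begin{mtheorem}\label{main}
Every semi-Riemannian submersion $\pi:H^m_s\to B$ with connected totally
geodesic fibres and Riemannian base is equivalent to one of the canonical
submersions of Examples \ref{x:c}--\ref{x:o}:
\begin{itemize}
\item[$(a)$] $H^{2k+1}_1\to\C H^k$,
\item[$(b)$] $H^{4k+3}_3\to\HH H^k$,
\item[$(c)$] $H^{15}_7\to H^8(-4)$.
\end{itemize}
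\end{mtheorem}
\begin{proof}
Propositions \ref{p:graphs}--\ref{p:algebra} give a linear isometry from
$\R^{m+1}_{s+1}$ to $\K\oplus\K^k$, with the form $-|p|^2+|q|^2$, which takes
the fibres of $\pi$ to the intersections of the quadric with the subspaces
\begin{equation}\label{e:normal}
\{(p,ap)\ |\ p\in\K\},\qquad a\in\K^k,\quad |a|<1.
\end{equation}
The fibres have positive dimension, so $\K\ne\R$. By Theorem \ref{t:hur} we
may take $\K$ to be $\C$, $\HH$ or $\OO$. In the last case $k=1$, since $\OO$
is not associative. As $s+1=\dim\K$ and $m-s=k\dim\K$, the pair $(m,s)$ is
$(2k+1,1)$, $(4k+3,3)$ or $(15,7)$, and it determines $\K$ and $k$.

The family \eqref{e:normal} therefore depends only on $(m,s)$. Hence any two
submersions from $H^m_s$ which satisfy the hypotheses are related by an
isometry carrying fibres onto fibres, and so are equivalent. In particular,
$\pi$ is equivalent to the canonical submersion with the same total space.
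\end{proof}

\begin{remark}
For $\K=\OO$ and $k=2$, the subspaces \eqref{e:normal} still fibre
$H^{23}_7$ by totally geodesic $7$-spheres. It is Proposition \ref{p:conf}
which fails for this fibration. This replaces the separate exclusion of the
Cayley hyperbolic plane in \cite{bi}.
\end{remark}

The normal form also gives the second classification theorem of \cite{bi}.
We lift to the real pseudo-hyperbolic space, as in \cite{esco,bi}, and then
read off the complex structure from \eqref{e:normal}.

\begin{theorem}\label{t:complex}
Every semi-Riemannian submersion $\pi:\C H^m_s\to B$ with connected, complex,
totally geodesic fibres and Riemannian base is equivalent to the submersion
$\C H^{2k+1}_1\to\HH H^k$ of Example \ref{x:tw}.
\end{theorem}
\begin{proof}
The composition $\pi\circ\theta$ is a semi-Riemannian submersion. Its fibres
$\tilde F=\theta^{-1}(F)$ are circle bundles over the fibres $F$ of $\pi$, so
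they are connected and of dimension at least $3$. The space $T_z\tilde F$ is
spanned by $Jz$ and the $\theta$-horizontal lifts of vector fields tangent to
$F$. For such lifts $U,V$, the field $\nabla_UV$ is tangent to $\tilde F$ by
\eqref{e:oneill}. So is $\nabla_U(Jz)=JU$, because $F$ is complex, and
$\nabla_{Jz}(Jz)=0$. Hence $\tilde F$ is totally geodesic. Its span
$\R z\oplus T_z\tilde F$ is $J$-invariant.

Thus $\pi\circ\theta$ has the normal form \eqref{e:normal}, with $\K=\HH$ or
$\OO$, and $J$ preserves each of these subspaces. Taking $a=0$, we see that
$J$ preserves $\K$ and its orthogonal complement $\K^k$. It follows that
$$J(ap)=a(Jp)\qquad\text{for all }p\in\K,\ a\in\K^k,$$
first for $|a|<1$ and then by scaling. The unit vector $J1\in\K$ is orthogonal
to $1$. Using it for the first doubling in the proof of Theorem \ref{t:hur},
we may assume $J1=i$.

Now $p=1$ gives $Ja=ai$ on $\K^k$, and then $a=(1,0,\dots,0)$ gives $Jp=pi$ on
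$\K$. The displayed identity becomes $(ap)i=a(pi)$, which fails in $\OO$ by
\eqref{e:nonassoc}. So $\K=\HH$, the map $J$ is right multiplication by $i$,
and the subspaces \eqref{e:normal} are right quaternionic lines. Dividing by
the circle $\{e^{tJ}\}$, we obtain Example \ref{x:tw}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b04} G. B\u adi\c toiu, {\it Semi-Riemannian submersions with totally
geodesic fibres}, Tohoku Math. J. {\bf 56} (2004), 179--204;
arXiv:math/0005254.

\bibitem{b12} G. B\u adi\c toiu, {\it Classification of pseudo-Riemannian
submersions with totally geodesic fibres from pseudo-hyperbolic spaces},
Proc. London Math. Soc. {\bf 105} (2012), 1315--1338; arXiv:1001.4490.

\bibitem{bi} G. B\u adi\c toiu and S. Ianu\c s, {\it Semi-Riemannian
submersions from real and complex pseudo-hyperbolic spaces}, Differential
Geom. Appl. {\bf 16} (2002), 79--94; arXiv:math/0005228.

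\bibitem{bes} A. L. Besse, {\it Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{cs} J. H. Conway and D. A. Smith, {\it On Quaternions and Octonions},
A K Peters, Natick, 2003.

\bibitem{cdkr} M. Cowling, A. H. Dooley, A. Kor\'anyi and F. Ricci,
{\it $H$-type groups and Iwasawa decompositions}, Adv. Math. {\bf 87} (1991),
1--41.

\bibitem{esc} R. H. Escobales, Jr., {\it Riemannian submersions with totally
geodesic fibers}, J. Differential Geom. {\bf 10} (1975), 253--276.

\bibitem{esco} R. H. Escobales, Jr., {\it Riemannian submersions from complex
projective space}, J. Differential Geom. {\bf 13} (1978), 93--107.

\bibitem{gwz} H. Gluck, F. Warner and W. Ziller, {\it Fibrations of spheres by
parallel great spheres and Berger's rigidity theorem}, Ann. Global Anal. Geom.
{\bf 5} (1987), 53--82.

\bibitem{gra} A. Gray, {\it Pseudo-Riemannian almost product manifolds and
submersions}, J. Math. Mech. {\bf 16} (1967), 715--737.

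\bibitem{kr} A. Kor\'anyi and F. Ricci, {\it A unified approach to compact
symmetric spaces of rank one}, Colloq. Math. {\bf 118} (2010), 43--87;
arXiv:0804.1188.

\bibitem{mag} M. A. Magid, {\it Submersions from anti-de Sitter space with
totally geodesic fibers}, J. Differential Geom. {\bf 16} (1981), 323--331.

\bibitem{one} B. O'Neill, {\it The fundamental equations of a submersion},
Michigan Math. J. {\bf 13} (1966), 459--469.

\bibitem{onei} B. O'Neill, {\it Semi-Riemannian Geometry with Applications to
Relativity}, Academic Press, New York, 1983.

\bibitem{ran} A. Ranjan, {\it Riemannian submersions of spheres with totally
geodesic fibres}, Osaka J. Math. {\bf 22} (1985), 243--260.

\bibitem{ran2} A. Ranjan, {\it Almost diameter rigidity for the Cayley plane},
arXiv:dg-ga/9707003.

\bibitem{wo1} J. A. Wolf, {\it Geodesic spheres in Grassmann manifolds},
Illinois J. Math. {\bf 7} (1963), 425--446.

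\bibitem{wo2} J. A. Wolf, {\it Elliptic spaces in Grassmann manifolds},
Illinois J. Math. {\bf 7} (1963), 447--462.

\bibitem{won} Y.-C. Wong, {\it Isoclinic $n$-planes in Euclidean $2n$-space,
Clifford parallels in elliptic $(2n-1)$-space, and the Hurwitz matrix
equations}, Mem. Amer. Math. Soc. {\bf 41} (1961).

\end{thebibliography}
\end{document}
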